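\documentclass[11pt,a4paper,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage[french,english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\PC}{\mathbf{P}^1(\C)}
\newcommand{\Eq}{\mathbf{E}_q}
\newcommand{\Cq}{\mathcal{C}_q}
\newcommand{\Hol}{\mathcal{O}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\sq}{\sigma_q}
\newcommand{\thq}{\theta_q}
\newcommand{\x}{\underline{x}}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Diag}{Diag}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rem}{rem}

\title{\sc Mano decomposition as a division with remainder}
\author{Claude}
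\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Ohyama, Ramis and Sauloy proved, by a case analysis, that each monodromy matrix
of the Jimbo-Sakai family is a product of two $q$-hypergeometric ones. We obtain
their theorem, with all its degenerate cases, from a single formula: the left
factor is the remainder of a division by a matrix of theta functions. The
argument applies in every order and degree.
\end{abstract}

\selectlanguage{french}
\begin{abstract}
Ohyama, Ramis et Sauloy ont montr\'e, par une \'etude de cas, que toute matrice de
monodromie de la famille de Jimbo-Sakai est produit de deux matrices
$q$-hyperg\'eom\'etriques. Nous tirons leur th\'eor\`eme, cas d\'eg\'en\'er\'es compris,
d'une seule formule. Le facteur gauche est le reste d'une division par une matrice
de fonctions th\^eta. L'argument vaut en tout ordre et en tout degr\'e.
\end{abstract}
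\selectlanguage{english}

\tableofcontents


\section{Introduction}

\subsection{Position of the problem}

The monodromy of a fuchsian $q$-difference system of order $n$ and degree $\mu$ is
recorded by an $n \times n$ matrix $M$, holomorphic on $\C^*$, such that
\[
M(qx) = R\, M(x)\, (S x^\mu)^{-1}.
\]
The constant matrices $R$ and $S$ are the local data at $0$ and $\infty$, and the
zeroes of $\det M$ are the intermediate singularities. Equation $q$-PVI corresponds
to $n = \mu = 2$, with four singularities $x_1,\ldots,x_4$ modulo $q^\Z$.

The central theorem of the paper \cite{ORS} of Ohyama, Ramis and Sauloy, on which
their fibration of the space of monodromy data rests, is the \emph{existence of Mano
decomposition} \cite[Theorem 5.13]{ORS}. For $n = \mu = 2$ and generic local data, it
says that \emph{every} $M$ is a product $PQ$ of holomorphic matrices with
\[
P(qx) = R\, P(x)\, (Cx)^{-1}, \qquad \det P(x_1) = \det P(x_2) = 0,
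\]
and it determines the Jordan type of the constant matrix $C$. It is restated below
as theorem \ref{thm:main}.

The difficulty is that $C$ is unknown, while the shape of $P$ depends on the Jordan
type of $C$. We avoid it by producing $C$ and $P$ together. Let
$\Theta(x) := \thq(xR^{-1})$, let the row $\ell_k$ span the left kernel of $M(x_k)$,
and let $N(\xi)$ be the matrix with rows $\ell_1\Theta(\xi x_1)$ and
$\ell_2\Theta(\xi x_2)$, where $\xi$ is a new variable. Then:
\begin{center}
\emph{$P(x)$ is the remainder of $\Theta(\xi x)$ modulo $N(\xi)$,\\
and $C$ is multiplication by $\xi$ on remainders.}
\end{center}
Checking this takes four short steps and no distinction of cases. Apart from
elementary function theory and linear algebra, we only need the zeroes of $\thq$
and the diagonal reduction of matrices over a principal ideal domain.

\subsection{From Birkhoff to Mano decomposition}

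The connection matrix goes back to Birkhoff \cite{Birkhoff}, and Jimbo and Sakai
\cite{JS} obtained $q$-PVI from deformations that preserve it. Mano \cite{Mano}
found its factorisation in the generic case, by asymptotic analysis near a boundary
point of the deformation.

The statement for all $M$ is due to Ohyama, Ramis and Sauloy. Their proof
\cite[\S\S 5.3--5.4]{ORS} lists the possible shapes of $P$ for each of the three
normal forms of $C$. It then fits the constants in seven separate cases, up to
symmetry, two of which are left to the reader. Roffelsen \cite[\S 4]{Rof} recalls
the construction and adds explicit formulae, and Joshi and Roffelsen \cite{JR2} adapt
it to $q = 0$. The geometry of the space of monodromy data is pursued in
\cite{JR1,RS}. We know of no other proof of the complete statement.

The extension to higher orders is raised in \cite[\S 8.2]{ORS}, and Ma \cite{Ma}
recalls it as an open problem. Lin, Tang and Xu \cite{LTX} factorise the connection
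matrices of generic systems of degree one and any order, by an induction on the
order. The factorisation studied here lowers the degree instead.

\subsection{Where the ideas come from}

Two ingredients are taken from \cite{ORS} and proved again here: the use of Cramer's
rule to show that $P^{-1}M$ has no pole, and the way the non splitting condition
enters. Factorising by prescribing kernels at the zeroes of the determinant, and
encoding those zeroes in a constant matrix, are classical for matrix polynomials
\cite{GLR}. Odesskii \cite{Ode} used the first of these ideas for generic matrix
theta functions with another factor of automorphy. Related interpolation problems on
Riemann surfaces are studied in \cite{BCV}.

The formula for $P$ was suggested by vector bundles on the elliptic curve
$\C^*/q^\Z$. The rows $\ell_k$ are Tyurin parameters for an elementary modification
of a bundle, and the cokernel of $N$ plays the role of its Fourier-Mukai transform,
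as in the modern treatments \cite{FMW,HP} of Atiyah's classification \cite{Atiyah}.
No result of that theory, and no result of \cite{ORS}, is used in our proofs.

\subsection{Contents of this paper}

Section \ref{sec:tools} proves three classical lemmas. Section \ref{sec:mano}
constructs the decomposition. We write it for any $n$ and $\mu$, since this does not
lengthen it. Section \ref{sec:JS} takes $n = \mu = 2$ and completes the proof of the
theorem of Ohyama, Ramis and Sauloy. Section \ref{sec:higher} is a supplement: in any
order, a monodromy matrix of degree $\mu$ with simple singularities is a product of
$\mu$ monodromy matrices of degree one. Section \ref{sec:conclusion} lists some
remaining questions.


\section{Tools}
\label{sec:tools}

\subsection{Notations}

We fix $q \in \C$ with $0 < |q| < 1$.
\begin{itemize}
\item $\Hol$ is the ring of holomorphic functions on $\C^*$, and $\sq f(x) := f(qx)$.
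For a function, $f \neq 0$ means that $f$ does not vanish identically.
\item For $a,b \in \C^*$, we write $a \equiv b$ if $a/b \in q^\Z$. The annulus
$\Cq := \{|q| < |x| \leq 1\}$ is a set of representatives for $\Eq := \C^*/q^\Z$.
\item $\A$ is the ring of meromorphic functions of $\xi \in \C^*$ having no pole in
$\Cq$. Elements of $\A^n$ and $\C^n$ are rows unless otherwise stated.
\item $\widetilde G$ is the adjugate of a square matrix $G$, so that
$\widetilde G G = G \widetilde G = (\det G) I$.
\item $\thq(x) := \sum_{m \in \Z} q^{m(m-1)/2} x^m$. We have
$\thq(qx) = x^{-1}\thq(x)$. By Jacobi's triple product, the zeroes of $\thq$ are
simple and form the set $-q^\Z$.
\end{itemize}

\subsection{First order equations}

\begin{lem}
\label{lem:zeroes}
Let $f \in \Hol$, $f \neq 0$, satisfy $\sq f = c x^{-k} f$, with $c \in \C^*$ and
$k \in \Z$. Then $k \geq 0$, the function $f$ has exactly $k$ zeroes in $\Cq$ (with
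multiplicities), and their product is congruent to $(-1)^k c$. In particular,
$c \equiv 1$ if $k = 0$.
\end{lem}

\begin{proof}
Let $a_1,\ldots,a_r$ be those zeroes. Then $g := f/\prod \thq(-x/a_i)$ has neither
zeroes nor poles on $\C^*$, and $\sq g = c' x^{r-k} g$ with $c' := c/\prod(-a_i)$.
Thus $u := x g'/g \in \Hol$ satisfies $\sq u - u = r - k$. The Laurent series of
$\sq u - u$ has no constant term, so $r = k$. Now $\sq g = c'g$, and any non zero
Laurent coefficient of $g$ shows that $c' \in q^\Z$.
\end{proof}

\subsection{Simple singularities}

\begin{lem}
\label{lem:cramer}
Let $G \in \Mat_n(\Hol)$ and let $a$ be a simple zero of $\det G$. Then the left
kernel of $G(a)$ is a line $\C\ell$. If $H$ is a holomorphic matrix with $n$ rows and
$\ell H(a) = 0$, then $G^{-1}H$ has no pole at $a$.
\end{lem}

\begin{proof}
Since $(\det G)' = \Tr(\widetilde G G')$, we have $\widetilde G(a) \neq 0$, so $G(a)$
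has rank $n-1$. Since $\widetilde G(a)G(a) = 0$, the rows of $\widetilde G(a)$ are
multiples of $\ell$. Hence the numerator of $G^{-1}H = \widetilde G H/\det G$ vanishes
at $a$.
\end{proof}

\subsection{Division by an analytic matrix}

\begin{lem}
\label{lem:division}
Let $N \in \Mat_n(\A)$ with $\det N \neq 0$, and let $\xi_1,\ldots,\xi_r$ be the zeroes
of $\det N$ in $\Cq$, with multiplicities. There exist a surjective $\C$-linear map
$\rem: \A^n \to \C^r$ with kernel $\A^n N$ and a matrix $C \in \GL_r(\C)$ such that:
\begin{itemize}
\item[(i)] $\rem(v)$ is a linear function of finitely many Taylor coefficients of $v$
at the $\xi_j$;
\item[(ii)] $\rem(\xi v) = \rem(v)\, C$;
\item[(iii)] the eigenvalues of $C$ are $\xi_1,\ldots,\xi_r$, and
$\dim\ker(C - \xi_j I) = \dim\ker N(\xi_j)$.
\end{itemize}
\end{lem}

\begin{proof}
A non zero element of $\A$ has finitely many zeroes in $\Cq$, so it is a unit times a
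polynomial with roots in $\Cq$. Every ideal of $\A$ is thus generated by its
intersection with $\C[\xi]$, and $\A$ is a principal ideal domain. By Smith reduction,
\[
N = U \Diag(d_1,\ldots,d_n)\, V, \qquad U,V \in \GL_n(\A),
\]
where the $d_i$ are monic polynomials and $\prod d_i = \prod(\xi - \xi_j)$. Taylor
expansion at the roots of $d_i$ gives $\A/(d_i) = \C[\xi]/(d_i)$. Let $\rem(v)$ be the
list of coefficients of the remainders of the entries of $vV^{-1}$ modulo
$d_1,\ldots,d_n$ respectively. This map is onto, has kernel $\A^n N$ and satisfies (i).
It satisfies (ii) with $C$ the direct sum of the companion matrices of the $d_i$. The
characteristic polynomial of $C$ is $\prod d_i$, and both dimensions in (iii) equal
the number of $d_i$ that vanish at $\xi_j$.
\end{proof}

We apply $\rem$ to matrices row by row. By linearity, $\rem(BG) = B\rem(G)$ whenever
the matrix $B$ does not depend on $\xi$.


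\section{Mano decomposition}
\label{sec:mano}

\subsection{Setting}

Let $n,\mu \geq 1$ and $R,S \in \GL_n(\C)$. Let
$\x = \{x_1,\ldots,x_{n\mu}\} \subset \C^*$ consist of pairwise non congruent points.
The set of \emph{monodromy matrices} of degree $\mu$ with these data is
\[
F_{R,S,\x} := \left\{M \in \Mat_n(\Hol) \;\middle|\;
\sq M = R M (Sx^\mu)^{-1},\ \det M \neq 0,\ \det M \text{ vanishes on } \x \right\}.
\]
Fix $M \in F_{R,S,\x}$. By lemma \ref{lem:zeroes}, the zeroes of $\det M$ are simple
and form the set $\x q^\Z$. By lemma \ref{lem:cramer}, the left kernel of $M(x_k)$ is a
line $\C\ell_k$. We put $\x' := \{x_1,\ldots,x_n\}$ and $\x'' := \x \setminus \x'$.

The matrix $\Theta(x) := \sum_{m \in \Z} q^{m(m-1)/2} x^m R^{-m}$ is holomorphic on
$\C^*$, its constant Laurent coefficient is $I$, and
\begin{equation}
\label{eq:Theta}
x\,\Theta(qx) = R\,\Theta(x) = \Theta(x) R.
\end{equation}
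We attach to $M$ and $\x'$ the $n \times n$ matrix
\[
N(\xi) := \begin{pmatrix} \ell_1 \Theta(\xi x_1) \\ \vdots \\
\ell_n \Theta(\xi x_n) \end{pmatrix}.
\]
With $X := \Diag(x_1,\ldots,x_n)$, relation \eqref{eq:Theta} gives
\begin{equation}
\label{eq:N}
N(q\xi) = \xi^{-1} X^{-1} N(\xi) R.
\end{equation}

\subsection{Definition and uniqueness}

\begin{defn}
A \emph{Mano decomposition} of $M$ along $\x'$, with \emph{factor} $C \in \GL_n(\C)$,
is an equality $M = PQ$ in $\Mat_n(\Hol)$ in which $\sq P = RP(Cx)^{-1}$ and $\det P$
vanishes on $\x'$. We call it \emph{normalised} if the eigenvalues of $C$ lie in $\Cq$.
\end{defn}

In a Mano decomposition, $P \in F_{R,C,\x'}$. Hence the zeroes of $\det P$ and $\det Q$
form the disjoint sets $\x'q^\Z$ and $\x''q^\Z$. Moreover $Q = P^{-1}M$ satisfies
\begin{equation}
\label{eq:Q}
\sq Q = C Q (S x^{\mu-1})^{-1}.
\end{equation}
For any $\Lambda \in \GL_n(\C)$, the triple
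$(P\Lambda^{-1},\Lambda Q,\Lambda C\Lambda^{-1})$ is again a Mano decomposition.

\begin{prop}[Gauge freedom]
\label{prop:gauge}
Any two normalised decompositions of $M$ along $\x'$ are related in this way.
\end{prop}

\begin{proof}
Let $M = PQ = P_1Q_1$, with factors $C$ and $C_1$. The poles of
$\Lambda := P_1^{-1}P = Q_1Q^{-1}$ lie both in $\x'q^\Z$ and in $\x''q^\Z$, so there are
none. Write $\Lambda = \sum \Lambda_m x^m$. From $(\sq\Lambda) C = C_1\Lambda$ we get
$\Lambda_m (q^m C) = C_1\Lambda_m$. For $m \neq 0$, the matrices $q^mC$ and $C_1$ have no
common eigenvalue, so $\Lambda_m = 0$.
\end{proof}

\subsection{Existence}

\begin{prop}
\label{prop:existence}
Assume that $\det N \neq 0$. Then $\det N$ has $n$ zeroes $\xi_1,\ldots,\xi_n$ in $\Cq$,
and $M$ has a Mano decomposition along $\x'$ whose factor $C$ has these eigenvalues,
with
\[
\dim\ker(C - \xi_j I) = \dim\ker N(\xi_j).
\]
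\end{prop}

\begin{proof}
The number of zeroes is given by \eqref{eq:N} and lemma \ref{lem:zeroes}. Take $\rem$
and $C$ from lemma \ref{lem:division}, with $r = n$. For $x \in \C^*$, regard
$\Theta(\xi x)$ as a function of $\xi$ and set
\begin{equation}
\label{eq:P}
P(x) := \rem\big(\Theta(\xi x)\big) \in \Mat_n(\C).
\end{equation}
By lemma \ref{lem:division} (i), $P$ is holomorphic on $\C^*$.

\medskip\noindent
\textbf{Functional equation.} By lemma \ref{lem:division} (ii) and \eqref{eq:Theta},
\[
x P(qx)\, C = \rem\big(\xi x\, \Theta(q\xi x)\big) = \rem\big(R\,\Theta(\xi x)\big)
= R P(x).
\]

\noindent
\textbf{Singularities.} For $k \leq n$, the row $\ell_k\Theta(\xi x_k)$ is a row of $N$,
so its remainder is zero. That is, $\ell_k P(x_k) = 0$.

\medskip\noindent
\textbf{Non triviality of $\det P$.} Fix $x \notin \x'q^\Z$ and let $\lambda \in \C^n$
satisfy $\lambda P(x) = 0$. This means that
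\[
\lambda\,\Theta(\xi x) = h(\xi) N(\xi) \quad \text{for some } h = (h_1,\ldots,h_n) \in \A^n.
\]
Replace $\xi$ by $q\xi$. By \eqref{eq:Theta} and \eqref{eq:N}, we get
$x^{-1} h(\xi) N(\xi) = h(q\xi) X^{-1} N(\xi)$. Since $\det N \neq 0$, it follows that
\[
h_k(q\xi) = (x_k/x)\, h_k(\xi).
\]
The set of poles of $h_k$ is thus invariant under $q^\Z$. It misses $\Cq$, so it is
empty. As $x_k/x \not\equiv 1$, lemma \ref{lem:zeroes} gives $h_k = 0$. Therefore
$\lambda\Theta = 0$, whence $\lambda = 0$, and $P(x)$ is invertible.

\medskip\noindent
\textbf{The right factor.} We have shown that $P \in F_{R,C,\x'}$. So the zeroes of
$\det P$ are simple and form the set $\x'q^\Z$, and the left kernel of $P(x_k)$ is
$\C\ell_k$. Since $\ell_kM(x_k) = 0$, lemma \ref{lem:cramer} shows that $Q := P^{-1}M$
has no pole on $\x'$. The equations of $P$ and $M$ give \eqref{eq:Q}, so $Q$ has no
pole on $\x'q^\Z$ either. Thus $Q \in \Mat_n(\Hol)$.
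\end{proof}


\section{The Jimbo-Sakai family}
\label{sec:JS}

\subsection{Assumptions and statement}

Now $n = \mu = 2$, $R = \Diag(\rho_1,\rho_2)$, $S = \Diag(\sigma_1,\sigma_2)$ and
$\x' = \{x_1,x_2\}$. The assumptions of \cite{ORS} are the Fuchs relation, non resonancy
and non splitting:
\begin{itemize}
\item[(FR)] $x_1x_2x_3x_4 \equiv \rho_1\rho_2/(\sigma_1\sigma_2)$;
\item[(NR)] $\rho_1 \not\equiv \rho_2$, $\sigma_1 \not\equiv \sigma_2$, and
$x_k \not\equiv x_l$ for $k \neq l$;
\item[(NS)] $x_1x_2 \not\equiv \rho_i/\sigma_j$ for $i,j = 1,2$.
\end{itemize}

For $M \in F_{R,S,\x}$ and $k = 1,2$, let ${}^t(f_k,g_k)$ be a non zero column of the
rank one matrix $M(x_k)$. Set
\[
\Pi(M) := (f_1g_2 : f_2g_1) \in \PC,
\]
where $(s:t)$ is identified with $s/t$. We check below that this point is well defined.
Set also
\[
a(\xi) := \thq\Big(\frac{x_1\xi}{\rho_1}\Big)\thq\Big(\frac{x_2\xi}{\rho_2}\Big), \qquad
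b(\xi) := \thq\Big(\frac{x_1\xi}{\rho_2}\Big)\thq\Big(\frac{x_2\xi}{\rho_1}\Big), \qquad
\Phi := \frac{a}{b}.
\]
The functions $a$ and $b$ satisfy the same first order equation, and by (NR) they have
no common zero. So $\Phi$ is a map $\Eq \to \PC$ of degree $2$.

Up to conjugacy, the factor of a normalised decomposition has exactly one of the forms
\[
\begin{pmatrix} \xi_1 & 0 \\ 0 & \xi_2 \end{pmatrix} \ (\xi_1 \neq \xi_2), \qquad
\begin{pmatrix} \xi_0 & \xi_0 \\ 0 & \xi_0 \end{pmatrix}, \qquad
\begin{pmatrix} \xi_0 & 0 \\ 0 & \xi_0 \end{pmatrix}.
\]
The decomposition is then called \emph{generic}, \emph{logarithmic} or \emph{trivial}
respectively. By proposition \ref{prop:gauge}, this type depends only on $M$.

\begin{thm}[{Ohyama, Ramis and Sauloy \cite[Theorem 5.13]{ORS}}]
\label{thm:main}
Under (FR), (NR) and (NS), each $M \in F_{R,S,\x}$ has a normalised Mano decomposition
along $\{x_1,x_2\}$. The eigenvalues of its factor represent the fiber of $\Phi$ above
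$\Pi(M)$, and its type is as follows.
\begin{enumerate}
\item It is generic when $\Pi(M)$ is a regular value of $\Phi$.
\item It is logarithmic when $\Pi(M)$ is a critical value other than $0$ and $\infty$.
\item When $\Pi(M) = 0$ (resp.\ $\infty$) and this value is critical, it is trivial if
$f_1 = g_2 = 0$ (resp.\ $f_2 = g_1 = 0$), and logarithmic otherwise.
\end{enumerate}
\end{thm}

\subsection{Proof of the theorem}

We may take $\ell_k = (g_k,-f_k)$. Since
$\Theta(x) = \Diag\big(\thq(x/\rho_1),\thq(x/\rho_2)\big)$, we have
\[
N(\xi) = \begin{pmatrix}
g_1\,\thq(x_1\xi/\rho_1) & -f_1\,\thq(x_1\xi/\rho_2) \\
g_2\,\thq(x_2\xi/\rho_1) & -f_2\,\thq(x_2\xi/\rho_2)
\end{pmatrix},
\qquad \det N = f_1g_2\, b - f_2g_1\, a.
\]

\paragraph{Existence.}
Suppose that $f_1g_2 = f_2g_1 = 0$. As $(f_k,g_k) \neq (0,0)$, either $f_1 = f_2 = 0$ or
$g_1 = g_2 = 0$. So one row of $M$ vanishes at both $x_1$ and $x_2$. Since
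$\det M \neq 0$, that row has an entry $m_{i,j} \neq 0$. This entry satisfies
$\sq m_{i,j} = (\rho_i/\sigma_j)x^{-2}m_{i,j}$, so lemma \ref{lem:zeroes} gives
$x_1x_2 \equiv \rho_i/\sigma_j$, against (NS).

Hence $\Pi(M)$ is well defined and, $a/b$ being non constant, $\det N \neq 0$.
Proposition \ref{prop:existence} provides the decomposition.

\paragraph{Type.}
As $a$ and $b$ have no common zero, the zeroes of $\det N$ form the fiber of $\Phi$ above
$\Pi(M)$, multiplicities included. So $C$ has distinct eigenvalues exactly when
$\Pi(M)$ is a regular value.

If $\Pi(M)$ is critical, $\det N$ has a double zero $\xi_0 \in \Cq$. By proposition
\ref{prop:existence}, $C$ is scalar if and only if $N(\xi_0) = 0$. Suppose that
$N(\xi_0) = 0$. Either $b(\xi_0) \neq 0$, and then $f_1 = g_2 = 0$; or
$a(\xi_0) \neq 0$, and then $f_2 = g_1 = 0$. Conversely, in these two situations $N$ is
diagonal or antidiagonal, and its two non zero entries have only simple zeroes. Both
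must then vanish at the double zero $\xi_0$, so $N(\xi_0) = 0$. The two situations give
$\Pi(M) = 0$ and $\Pi(M) = \infty$ respectively, whence statements 2 and 3.
\qed

\begin{rmk}
The explicit shapes of $P$ in \cite{ORS} are values of formula \eqref{eq:P}. Up to gauge
freedom, $\rem$ is any linear surjection $\A^2 \to \C^2$ that vanishes on $\A^2N$. One
may therefore take:
\begin{itemize}
\item in the generic case, $\rem(v) = \big(v(\xi_1)u_1,\, v(\xi_2)u_2\big)$, where the
column $u_j$ spans $\ker N(\xi_j)$;
\item in the logarithmic case, $\rem(v) = \big((vu)(\xi_0),\, \xi_0(vu)'(\xi_0)\big)$,
where $u$ is a column of $\widetilde N$ with $u(\xi_0) \neq 0$;
\item in the trivial case, $\rem(v) = v(\xi_0)$.
\end{itemize}
\end{rmk}


\section{Higher orders and degrees}
\label{sec:higher}

We return to the setting of section \ref{sec:mano}. In particular, $R$ and $S$ are
arbitrary invertible matrices and no non splitting condition is assumed.

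\begin{lem}
\label{lem:rank}
Let $M \in F_{R,S,\x}$ and let $\xi \in \C^*$ be congruent to no eigenvalue of $S$. Then
the $n\mu$ rows $\ell_k\Theta(\xi x_k)$ span $\C^n$.
\end{lem}

\begin{proof}
Let $u$ be a constant column annihilated by all these rows, and let
$w(x) := M(x)^{-1}\Theta(\xi x)u$. Then $\sq w = \xi^{-1}x^{\mu-1}Sw$. By lemma
\ref{lem:cramer}, $w$ has no pole on $\x$, hence none on $\C^*$.

Suppose that $w \neq 0$. In a basis where $S$ is upper triangular, the last non zero
coordinate $f$ of $w$ satisfies $\sq f = (s/\xi)x^{\mu-1}f$ for some eigenvalue $s$ of
$S$. Lemma \ref{lem:zeroes} forces $\mu = 1$ and $s \equiv \xi$, which is excluded.
So $w = 0$, whence $u = 0$.
\end{proof}

\begin{thm}
\label{thm:higher}
Let $M \in F_{R,S,\x}$ have order $n$ and degree $\mu$.
\begin{itemize}
\item[(i)] $M$ has a Mano decomposition along $\x'$ if and only if $\det N \neq 0$.
\item[(ii)] This holds for at least one choice of $n$ points $\x' \subset \x$.
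\item[(iii)] There exist a partition $\x = \x_1 \sqcup \cdots \sqcup \x_\mu$ into sets of
$n$ points and matrices $C_0 = R, C_1, \ldots, C_\mu = S$ in $\GL_n(\C)$ such that
\[
M = P_1 \cdots P_\mu, \qquad P_i \in F_{C_{i-1},C_i,\x_i}.
\]
\end{itemize}
\end{thm}

\begin{proof}
(i) Sufficiency is proposition \ref{prop:existence}. Conversely, let $M = PQ$ be a
decomposition. Then $P \in F_{R,C,\x'}$ has degree one. For $k \leq n$, the left kernel
of $P(x_k)$ is a line contained in that of $M(x_k)$, so it is $\C\ell_k$. Lemma
\ref{lem:rank}, applied to $P$, shows that $N(\xi)$ is invertible for some $\xi$.

(ii) Fix $\xi$ as in lemma \ref{lem:rank}, extract a basis from the rows
$\ell_k\Theta(\xi x_k)$, and let $\x'$ consist of the corresponding points.

(iii) There is nothing to prove if $\mu = 1$. Otherwise (ii) gives $M = P_1Q$. By
\eqref{eq:Q}, $Q$ belongs to $F_{C_1,S,\x''}$ and has degree $\mu - 1$. We conclude by
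induction.
\end{proof}


\section{Conclusion: remaining questions}
\label{sec:conclusion}

Theorem \ref{thm:higher} extends Mano decomposition to all orders and degrees when the
intermediate singularities are simple. We have not treated multiple singularities,
for which the lines $\C\ell_k$ no longer carry all the local information.

Our results concern monodromy matrices only. Whether a given factor $P_i$ comes from a
polynomial system with exactly the local data $C_{i-1}, C_i, \x_i$ is a Riemann-Hilbert
problem, which we have not studied; compare \cite[\S 2.3]{JR1}. The purpose for which
the extension was requested in \cite{ORS}, namely the definition of local Galois groups
at the intermediate singularities, also lies beyond this paper.


\end{document}
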